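\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\title[Poincar\'e inequalities by slicing]{Poincar\'e inequalities on hyperbolic-type spaces by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mc~Court, Santagati and Vallarino proved that a global $L^p$-Poincar\'e inequality, $p\in[1,\infty)$, passes from a geodesic doubling metric measure space $N$ to the hyperbolic-type space $N\times\mathbb R_+$. We give a short direct proof, in which the inequality on $N$ is applied on a single horizontal slice and the rest is integration along vertical lines. No discretisation is involved, all radii are treated at once, the constants are explicit, and $N$ need not be geodesic or doubling.
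\end{abstract}
\maketitle

\section{Introduction}

A Poincar\'e inequality controls the oscillation of a function on a ball by the size of its gradient. Much of first-order analysis on metric measure spaces rests on having such control at every scale, usually together with a doubling measure; see \cite{HK,HKST,SC}. When the volume grows exponentially, the constant in the inequality often grows exponentially with the radius as well. Mc~Court, Santagati and Vallarino \cite{MSV} recently found a large class of spaces of exponential growth where this does not happen. The aim of this note is to give an elementary proof of their theorem.

Let $p\in[1,\infty)$. A metric measure space $(M,d_M,\mu)$ supports a \emph{global $L^p$-Poincar\'e inequality} with constant $K>0$ and dilation factor $\lambda\ge1$ if
\begin{equation}\label{eq:PI}
\int_B|f-f_B|^p\dd\mu\le K^p r^p\int_{\lambda B}g^p\dd\mu
\end{equation}
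whenever $B$ is a ball of radius $r>0$, $f$ is locally integrable and $g$ is an upper gradient of $f$. Here $f_B$ is the mean of $f$ on $B$, and $\lambda B$ is the concentric ball of radius $\lambda r$.

Given a metric measure space $(N,d_N,\mu_N)$ and a parameter $C_N>0$, the associated \emph{hyperbolic-type space} is $S=N\times\mathbb R_+$, where $\mathbb R_+=(0,\infty)$, with distance and measure
\begin{equation}\label{eq:dS}
d_S\bigl((x,a),(y,b)\bigr)=C_N\operatorname{arcosh}\Bigl(1+\frac{d_N(x,y)^2+(a-b)^2}{2ab}\Bigr),
\qquad
\mathrm{d}\rho(x,a)=\mathrm{d}\mu_N(x)\,\frac{\mathrm{d}a}{a}.
\end{equation}
We prove the following.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$, and let $(N,d_N,\mu_N)$ be a metric measure space supporting a global $L^p$-Poincar\'e inequality with constant $K$ and dilation factor $\lambda$. Then
\begin{equation}\label{eq:main}
\int_{B_S(z_0,R)}|f-f_{B_S(z_0,R)}|^p\dd\rho
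\le 4^p(1+K)^p\,R^p\int_{B_S(z_0,\,R+\lambda\min\{R,C_N\})}g^p\dd\rho
\end{equation}
for all $z_0\in S$ and $R>0$, all locally integrable $f$ on $S$, and all upper gradients $g$ of $f$.
\end{theorem}

This contains both assertions of \cite[Th.~1.1]{MSV}, where $N$ is also assumed to be geodesic and doubling. Indeed, the radius on the right-hand side of \eqref{eq:main} is at most $(1+\lambda)R$, so $S$ supports a global $L^p$-Poincar\'e inequality. It is also at most $R+\mathcal C$ with $\mathcal C=\lambda C_N$, which gives the estimate with an additive enlargement of the ball, here with no lower bound on $R$. It is remarked in \cite{MSV} that the Poincar\'e inequality on $N$ may be replaced by a local one on $S$. We recover this variant too, in Proposition~\ref{prop:converse}.

The basic example is $N=\mathbb R^{n-1}$, for which $S$ is the $ax+b$ group with its hyperbolic distance and a right Haar measure. Bruno, Peloso and Vallarino \cite{BPV} proved local Poincar\'e inequalities on Lie groups, and showed that for a left Haar measure on the $ax+b$ group the constant must grow exponentially. In the discrete setting, Levi, Santagati, Tabacco and Vallarino \cite[Th.~4.1]{LSTV} obtained a global inequality for flow measures on trees. The proof in \cite{MSV} extends that result to a class of graphs called spiderwebs, builds a spiderweb from dyadic cubes on $N$, shows by studying its geodesics that it is $1$-quasi-isometric to $S$, and transfers the inequality back to $S$ in the spirit of \cite{Ka,CSC}.

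Our argument takes place in $S$ itself, and two of its ingredients are known. The first is the splitting of the oscillation into a vertical and a horizontal part. This is the usual way to treat product spaces (see, e.g., \cite{BB}), and it is used in \cite[Lemma~4.7]{MSV} to obtain the local inequality on $S$. There the function is averaged over all the heights of a cylinder containing the ball, and the constants depend on the scale. The second is the estimate of the vertical part, a continuous version of the computation along ascending paths in \cite[Th.~4.1]{LSTV} and \cite[Th.~2.5]{MSV}. What we add is the choice of the height at which to move horizontally. The projection of a ball onto $N$, when lifted to a height near the top of the ball, has bounded diameter in $S$, however large the ball is. One application of the inequality on $N$ at such a height therefore suffices.

Section~\ref{sec:geometry} contains two elementary lemmas on upper gradients and balls in $S$. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and then discuss local inequalities.

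\medskip

Throughout, a metric measure space is a metric space with a Borel measure for which balls have positive and finite measure; such a space is separable and $\sigma$-finite. Balls are open, and locally integrable means integrable on balls. We write $\|\cdot\|_{L^p(B)}$ for the $L^p$ norm on $B$ with respect to the measure of the ambient space.

\section{Geometry of hyperbolic-type spaces}\label{sec:geometry}

\subsection{Setting and upper gradients}
A Borel function $g\colon M\to[0,\infty]$ is an \emph{upper gradient} of a function $f$ on $M$ if
\[
|f(\gamma(L))-f(\gamma(0))|\le\int_\gamma g\dd s
\]
for every rectifiable curve $\gamma\colon[0,L]\to M$. For every ball $B$ and every constant $c$, H\"older's inequality gives $\|f_B-c\|_{L^p(B)}\le\|f-c\|_{L^p(B)}$, and hence
\begin{equation}\label{eq:mean}
\|f-f_B\|_{L^p(B)}\le2\|f-c\|_{L^p(B)}.
\end{equation}

Dividing $d_S$ by $C_N$ divides radii by $C_N$ and multiplies upper gradients by $C_N$. This reduces \eqref{eq:main} to the case $C_N=1$, \emph{which we assume from now on}.

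Any three points of $N$ embed isometrically in the Euclidean plane, so the triangle inequality for $d_S$ follows from the one in the hyperbolic half-space $\mathbb R^2\times\mathbb R_+$. The distance $d_S$ induces the product topology. From \eqref{eq:dS} and the inequality $\cosh t\ge1+t^2/2$ we get
\begin{equation}\label{eq:lines}
d_S\bigl((x,a),(x,b)\bigr)=\Bigl|\log\frac ab\Bigr|,
\qquad
d_S\bigl((x,b),(y,b)\bigr)\le\frac{d_N(x,y)}{b}.
\end{equation}
These formulas have the following consequences, which also appear in the proof of \cite[Lemma~4.7]{MSV}.

\begin{lemma}\label{lem:gradients}
Let $g$ be an upper gradient of $f$ on $S$.
\begin{itemize}
\item[$i)$] For $x\in N$ and $0<a<b$ we have $|f(x,a)-f(x,b)|\le\int_a^b g(x,t)\dd t/t$.
\item[$ii)$] For $b>0$, the function $g(\cdot,b)/b$ is an upper gradient of $f(\cdot,b)$ on $N$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:lines}, the curve $s\mapsto(x,e^s)$ is parametrised by arc length, which gives $i)$. If $\gamma\colon[0,L]\to N$ is parametrised by arc length, then $\Gamma(s)=(\gamma(s),b)$ is $1/b$-Lipschitz by \eqref{eq:lines}. Thus $\int_\Gamma g\dd s\le b^{-1}\int_0^L g(\gamma(s),b)\dd s$, which gives $ii)$.
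\end{proof}

\subsection{The shape of balls}
Fix $z_0=(x_0,a_0)\in S$ and $R>0$, and put
\[
h=a_0\cosh R,\qquad r=a_0\sinh R,
\]
so that
\begin{equation}\label{eq:hr}
h\pm r=a_0e^{\pm R},\qquad r/h=\tanh R\le\min\{R,1\}.
\end{equation}
The condition $d_S((x,a),z_0)<R$ reads $d_N(x,x_0)^2+a^2+a_0^2<2ah$. Since $h^2-a_0^2=r^2$, we obtain, exactly as in the classical half-space model,
\begin{equation}\label{eq:ball}
B_S(z_0,R)=\bigl\{(x,a)\in S: d_N(x,x_0)^2+(a-h)^2<r^2\bigr\}.
\end{equation}
We use the notation (see Figure~\ref{fig:ball})
\[
B=B_S(z_0,R),\qquad B^*=B_S\bigl(z_0,R+\lambda\min\{R,1\}\bigr),\qquad D=B_N(x_0,r),\qquad J=(h,h+r).
\]
We also prolong each vertical section of $B$ up to the height $h+r$, by setting
\[
I_x=\Bigl(h-\sqrt{r^2-d_N(x,x_0)^2},\;h+r\Bigr)\quad\text{for }x\in D,
\qquad
\Omega=\{(x,a):x\in D,\ a\in I_x\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
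\fill[gray!20] (-3.2,2.3) rectangle (3.2,4.3);
\draw[thick] (0,2.3) circle (2);
\draw (-3.8,0)--(3.8,0) node[right] {$N$};
\draw[line width=2pt] (-2,0)--(2,0);
\node[below] at (0,0) {$D$};
\draw[dotted] (-2,0)--(-2,4.3);
\draw[dotted] (2,0)--(2,4.3);
\draw[blue,thick] (-3.2,3.7)--(3.2,3.7);
\node[right] at (3.2,2.3) {$h$};
\node[right] at (3.2,3.7) {$b$};
\node[right] at (3.2,4.3) {$h+r$};
\node[left] at (-3.2,3.0) {$\lambda D\times J$};
\fill (0,1.136) circle (1.6pt) node[below] {$z_0$};
\fill (1.65,1.7) circle (1.6pt) node[left] {$(x,a)$};
\draw[red,thick,->] (1.65,1.7)--(1.65,3.7);
\node at (-1.1,1.6) {$B$};
\end{tikzpicture}
\caption{The ball $B$ and the slab $\lambda D\times J$. Every point of $B$ is joined to the slice at height $b\in J$ by a vertical segment lying in their union.}\label{fig:ball}
\end{figure}

\begin{lemma}\label{lem:ball}
With the above notation:
\begin{itemize}
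\item[$i)$] $J\subset I_x$ and $\int_{I_x}\mathrm{d}a/a\le2R$ for every $x\in D$;
\item[$ii)$] $B\subset\Omega\subset B\cup(\lambda D\times J)\subset B^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:hr} we have $J\subset I_x\subset(a_0e^{-R},a_0e^R)$, which proves $i)$. The inclusion $B\subset\Omega$ follows from \eqref{eq:ball}. A point $(x,a)\in\Omega$ lies in $B$ if $a\le h$, again by \eqref{eq:ball}, and in $D\times J$ if $a>h$. Finally, if $(x,a)\in\lambda D\times J$, then passing through $(x_0,a)$ and using \eqref{eq:lines} and \eqref{eq:hr} we get
\[
d_S\bigl((x,a),z_0\bigr)\le\frac{d_N(x,x_0)}{a}+\Bigl|\log\frac a{a_0}\Bigr|<\frac{\lambda r}{h}+R\le\lambda\min\{R,1\}+R.\qedhere
\]
\end{proof}

\section{Slicing and main results}\label{sec:main}

\subsection{The global inequality}
We keep the notation of Section~\ref{sec:geometry}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
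We may assume that $E=\int_{B^*}g^p\dd\rho$ is finite.

We first choose a slice. Since $\lambda D\times J\subset B^*$,
\[
\int_J\Bigl(\frac1a\int_{\lambda D}g(x,a)^p\dd\mu_N(x)\Bigr)\dd a\le E.
\]
As $J$ has length $r$, the heights $b\in J$ such that
\begin{equation}\label{eq:slice}
\frac rb\int_{\lambda D}g(x,b)^p\dd\mu_N(x)\le E
\end{equation}
form a set of positive measure. By Fubini's theorem, $f(\cdot,b)$ is locally integrable on $N$ for almost every $b$. Fix $b\in J$ with both properties and set $u=f(\cdot,b)$.

Next we estimate the horizontal oscillation. By Lemma~\ref{lem:gradients}~$ii)$, the Poincar\'e inequality on $N$ applies to $u$ and $g(\cdot,b)/b$. Since $r/b\le r/h\le R$, it gives, together with \eqref{eq:slice},
\[
\int_D|u-u_D|^p\dd\mu_N\le K^p\Bigl(\frac rb\Bigr)^p\int_{\lambda D}g(x,b)^p\dd\mu_N(x)\le K^pR^{p-1}E.
\]
Hence, by Lemma~\ref{lem:ball}~$i)$,
\begin{equation}\label{eq:horizontal}
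\int_\Omega|u(x)-u_D|^p\dd\rho(x,a)\le2K^pR^pE.
\end{equation}

It remains to estimate the vertical oscillation. If $(x,a)\in\Omega$, then $a$ and $b$ both belong to the interval $I_x$. By Lemma~\ref{lem:gradients}~$i)$, H\"older's inequality and Lemma~\ref{lem:ball}~$i)$,
\[
|f(x,a)-u(x)|^p\le\Bigl(\int_{I_x}g(x,t)\,\frac{\mathrm{d}t}{t}\Bigr)^p\le(2R)^{p-1}\int_{I_x}g(x,t)^p\,\frac{\mathrm{d}t}{t}.
\]
The right-hand side does not depend on $a$. Integrating over $a\in I_x$ and then over $x\in D$, and recalling that $\Omega\subset B^*$, we obtain
\begin{equation}\label{eq:vertical}
\int_\Omega|f(x,a)-u(x)|^p\dd\rho(x,a)\le(2R)^p\int_\Omega g^p\dd\rho\le(2R)^pE.
\end{equation}

Since $B\subset\Omega$, the estimates \eqref{eq:mean}, \eqref{eq:horizontal}, \eqref{eq:vertical} and Minkowski's inequality yield
\[
\|f-f_B\|_{L^p(B)}\le2\|f-u_D\|_{L^p(B)}\le2\bigl(2+2^{1/p}K\bigr)RE^{1/p}\le4(1+K)RE^{1/p},
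\]
which is \eqref{eq:main}.
\end{proof}

\begin{remark}
There are nondoubling spaces $N$ to which Theorem~\ref{thm:main} applies, such as $\mathbb R$ with the measure $e^x\dd x$. Indeed, if $v$ is an upper gradient of $u$ and $\alpha<x<\beta$, then
\[
|u(x)-u(\beta)|^pe^x\le(\beta-\alpha)^{p-1}\int_x^\beta v(t)^pe^t\dd t.
\]
Integrating over $x\in(\alpha,\beta)$ and using \eqref{eq:mean}, we get \eqref{eq:PI} with $K=4$ and $\lambda=1$.
\end{remark}

\subsection{Local inequalities}
We end with a converse, which is not needed for Theorem~\ref{thm:main}. It shows that a local Poincar\'e inequality on $S$, even at a single scale, already implies the hypothesis of that theorem.

\begin{proposition}\label{prop:converse}
Let $p\in[1,\infty)$. Suppose that there are $A>0$ and $0<R_0\le R_1$ such that
\[
\int_{B_S(z,R_0)}|f-f_{B_S(z,R_0)}|^p\dd\rho\le A\int_{B_S(z,R_1)}g^p\dd\rho
\]
for all $z\in S$, all locally integrable $f$ on $S$ and all upper gradients $g$ of $f$. Then $N$, and hence also $S$, supports a global $L^p$-Poincar\'e inequality.
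\end{proposition}

\begin{proof}
Let $u$ be locally integrable on $N$, with upper gradient $v$. Set $f(x,a)=u(x)$ and $g(x,a)=a\,v(x)$. By \eqref{eq:ball}, $f$ is locally integrable. If $\Gamma(t)=(\gamma(t),a(t))$, $t\in[0,L]$, is a curve in $S$ parametrised by arc length, then \eqref{eq:dS} gives
\[
d_N(\gamma(t),\gamma(t'))\le2\sqrt{a(t)a(t')}\,\sinh\bigl(|t-t'|/2\bigr).
\]
Thus $\gamma$ is Lipschitz, with metric speed at most $a(t)$ for almost every $t$. It follows that $\int_\gamma v\dd s\le\int_\Gamma g\dd s$, so $g$ is an upper gradient of $f$.

Given a ball $U=B_N(x_0,\sigma)$, put $a_0=2\sigma/\sinh R_0$, $z_0=(x_0,a_0)$, $h=a_0\cosh R_0$ and $\Lambda=2\sinh R_1/\sinh R_0$. By \eqref{eq:ball},
\[
U\times(h,h+\sigma)\subset B_S(z_0,R_0),
\qquad
B_S(z_0,R_1)\subset\Lambda U\times(a_0e^{-R_1},a_0e^{R_1}).
\]
With $c=f_{B_S(z_0,R_0)}$, the hypothesis therefore yields
\[
\log\Bigl(1+\frac{\tanh R_0}{2}\Bigr)\int_U|u-c|^p\dd\mu_N
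\le2AR_1\Bigl(\frac{2e^{R_1}}{\sinh R_0}\Bigr)^p\sigma^p\int_{\Lambda U}v^p\dd\mu_N.
\]
By \eqref{eq:mean}, this gives a global $L^p$-Poincar\'e inequality on $N$. Theorem~\ref{thm:main} then gives one on $S$.
\end{proof}

\end{document}
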